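\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\ImH}{\operatorname{Im}\mathbb{H}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}

\begin{document}
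\title[Polar actions on hyperbolic spaces]{Polar actions on quaternionic and octonionic hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all polar actions on the quaternionic hyperbolic spaces and on the Cayley hyperbolic plane, up to orbit equivalence. This completes the classification of polar actions on symmetric spaces of rank one.
\end{abstract}

\maketitle

\section{Introduction and main results}

A \emph{section} of a proper isometric action is a connected immersed submanifold that intersects all orbits and is perpendicular to them. Actions that have a section are called \emph{polar}. Two actions are \emph{orbit equivalent} if some isometry carries the connected components of the orbits of one onto those of the other. Here we classify polar actions, up to this relation, on the symmetric spaces of rank one for which the problem was open: the quaternionic hyperbolic spaces $\HH H^n$, $n\geq 2$, and the Cayley hyperbolic plane $\OO H^2$.

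Dadok~\cite{Da85} proved that polar representations have the orbits of isotropy representations of symmetric spaces. On compact symmetric spaces of rank one, polar actions were classified by Podest\`a and Thorbergsson~\cite{PT99}, with one addition by Gorodski and Kollross~\cite{GK16}. For irreducible spaces of compact type and higher rank see~\cite{Ko02,KL13}. In the noncompact setting there were two complete results. Wu~\cite{Wu92} treated real hyperbolic spaces. D\'{\i}az-Ramos, Dom\'{\i}nguez-V\'azquez and Kollross~\cite{DDK17} treated complex hyperbolic spaces, after the case of $\C H^2$ had been settled in~\cite{BD13}.

On $\HH H^n$ and $\OO H^2$ several special classes are understood. Actions of cohomogeneity one were classified by Berndt and Br\"uck~\cite{BB01}, Berndt and Tamaru~\cite{BT07}, and D\'{\i}az-Ramos, Dom\'{\i}nguez-V\'azquez and Rodr\'{\i}guez-V\'azquez~\cite{DDR21}. Actions with a fixed point are described in~\cite{DK11}. Kollross studied actions of reductive algebraic groups~\cite{Ko11} and actions on $\OO H^2$ with an invariant totally geodesic subspace~\cite{Ko20}. Most recently, D\'{\i}az-Ramos and Lorenzo-Naveiro~\cite{DL26} classified the polar actions without singular orbits, and deduced that sections of nontrivial polar actions have constant curvature. Our results need no assumption on the group, the cohomogeneity or the orbits.

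Let $M=\F H^n$, where $\F\in\{\C,\HH,\OO\}$ and $n\geq2$, with $n=2$ if $\F=\OO$. Let $G$ be the identity component of its isometry group, $K$ the stabilizer of a point $o$, and $\g{g}=\g{k}\oplus\g{p}$ the Cartan decomposition. A one-dimensional subspace $\g{a}\subset\g{p}$ determines root spaces $\g{g}_{\pm\alpha}$ and $\g{g}_{\pm2\alpha}$. The centralizer $K_0$ of $\g{a}$ in $K$ acts on $\g{g}_\alpha\cong\F^{n-1}$. A real subspace of $\g{p}\cong\F^n$ or of $\g{g}_\alpha$ is \emph{totally real} if it is spanned by vectors whose $\F$-lines are mutually orthogonal. Our first result extends the description in~\cite[Theorem~A]{DDK17} to all three algebras.

\begin{theoremA}
A connected subgroup of $G$ acts polarly on $M$ if its Lie algebra $\g{h}$ is of one of the following types:
\begin{enumerate}[{\rm (i)}]
\item $\g{h}=\g{q}\oplus\g{f}$, where $\g{f}\subset\g{p}$, and $\g{q}$ is the Lie algebra of a compact connected group $Q\subset K$ that acts polarly, with a totally real section, on the orthogonal complement of $\g{f}$ in $\g{p}$.
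\item $\g{h}=\g{q}\oplus\g{b}\oplus\g{w}\oplus\g{g}_{2\alpha}$, where $\g{b}\in\{0,\g{a}\}$, $\g{w}\subset\g{g}_\alpha$, and $\g{q}$ is the Lie algebra of a compact connected group $Q\subset K_0$ that acts polarly, with a totally real section, on the orthogonal complement $V$ of $\g{w}$ in $\g{g}_\alpha$.
\end{enumerate}
Every nontrivial polar action on $M$ is orbit equivalent to an action of type~{\rm(i)} or~{\rm(ii)}, and its sections are totally real.
\end{theoremA}

To turn this into a list one has to find all possible $V$ and $Q$. Over $\C$ this is done in~\cite{DDK17} by decomposing an arbitrary real subspace according to its K\"ahler angles. Over $\HH$ we obtain a decomposition from the action of $Q$ instead.

For $q\in\HH$ define $J_q\colon\HH^m\to\HH^m$ by $J_qv=v\bar q$. A real subspace $V\subset\HH^m$, with orthogonal projection $\pi_V$, carries the linear map
\[
P\colon\ImH\to\g{so}(V),\qquad P_z=\pi_V\circ J_z\vert_V .
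\]
We call $(V,\cO)$ an \emph{admissible pair} if $\cO$ is the partition of $V$ into the orbits of a compact connected subgroup of $Sp(m)Sp(1)$ that preserves $V$ and acts on it polarly with a totally real section.

Admissible pairs will be built from \emph{blocks}. A block is a triple $(V,\cO,P)$ of one of the four kinds below. In each case $V$ is a tangent space of a symmetric space $X$, which is either $\R$ or simply connected, irreducible and of compact type. The partition $\cO$ consists of the orbits of the connected isotropy group, and $P\colon\ImH\to\g{so}(V)$ is linear. Each block has a \emph{size} $e$, which will be the quaternionic dimension of its $\HH$-span.

\begin{itemize}
\item[(R)] $X$ is $\R$, a sphere, or of rank at least two, and $P=0$. Here $e=\dim V$.

\item[(C)] $X$ is Hermitian with complex structure $I$, and $P_z=\langle u,z\rangle I$, where $u\in\ImH$ and $0<|u|\leq1$. Here $e=\dim V$ if $|u|<1$, and $e=\frac12\dim V$ if $|u|=1$.

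\item[(H)] $X=\HH P^l$ with $l\geq1$, $V=\HH^l$, and $P_z=J_{Dz}$, where $D\in\End(\ImH)$ has rank at least two and satisfies $a_1+a_2-a_3\leq1$. The numbers $a_1\geq a_2\geq|a_3|$ are the singular values of $D$, and $a_1a_2a_3=\det D$. Here $e/l$ is the number of positive terms among the four numbers $1+\sum_i\varepsilon_ia_i$ with $\varepsilon_i=\pm1$ and $\varepsilon_1\varepsilon_2\varepsilon_3=1$.

\item[(S)] $P=t\sigma$, where $\sigma$ is an isomorphism of $\ImH=\g{sp}(1)$ onto an ideal of the isotropy algebra, under which $V\otimes\C$ is a sum of irreducible modules of dimension $d+1$. The pair $(d,X)$ is taken from the table
\[
\begin{array}{c|l}
d & X\\ \hline
1 & \text{a quaternion-K\"ahler symmetric space of rank at least two}\\
2 & SO(l+3)/(SO(3)\times SO(l)),\quad l\geq1\\
3 & G_2/SO(4)\\
4 & SU(3)/SO(3)
\end{array}
\]
and $-\frac1{d+2}\leq t\leq\frac1d$, $t\neq0$. Here $e=\frac{d}{2d+2}\dim V$ if $t=\frac1d$, $e=\frac{d+2}{2d+2}\dim V$ if $t=-\frac1{d+2}$, and $e=\dim V$ otherwise.
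\end{itemize}

A finite, possibly empty, family of blocks is \emph{compatible} in two cases: if it has no block of kind~(S), or if it has exactly one and every other block is either of kind~(R), or of kind~(H) with $D\in\R\id$. The \emph{sum} of a family is the orthogonal sum of the spaces, with the product partition and the direct sum of the maps $P$.

\begin{theoremB}
The triples $(V,\cO,P)$ that come from admissible pairs in $\HH^m$ are, up to isomorphism, exactly the sums of compatible families of blocks of total size at most $m$.

Two admissible pairs are congruent under $Sp(m)Sp(1)$ if and only if there are $\tau\in SO(3)$ and a bijection between their blocks, preserving the kind and the space $X$, such that corresponding blocks satisfy $u'=\pm\tau u$ in kind~{\rm(C)}, $D'\in SO(3)D\tau^{-1}$ in kind~{\rm(H)}, and $(d',t')=(d,t)$ in kind~{\rm(S)}.
\end{theoremB}

When $\cO$ consists of spheres, this is the classification of protohomogeneous subspaces in~\cite{DDR21}. When $V=\HH^m$, it gives the groups found in~\cite{PT99}, namely
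\[
L=L_0\times Sp(m_1)\times\dots\times Sp(m_r)\subset Sp(m),\qquad m=m_0+\dots+m_r,
\]
where $r\geq0$ and $m_1\geq\dots\geq m_r\geq1$. Either $m_0=0$, or $L_0\subset Sp(m_0)$ and $L_0Sp(1)$ is the isotropy group of a quaternion-K\"ahler symmetric space of rank at least two; we fix one $L_0$ for each such space. We call these groups $L$ \emph{standard}, and \emph{elementary} if $m_0=0$.

\begin{theoremC}
The following actions on $\HH H^n$, $n\geq2$, are polar. Every nontrivial, nontransitive polar action on $\HH H^n$ is orbit equivalent to exactly one of them.
\begin{enumerate}[{\rm (1)}]
\item $Sp(1,k)\times L$, where $0\leq k\leq n-1$ and $L\subset Sp(n-k)$ is standard.
\item $Spin(1,3)\times L$, where $Spin(1,3)\subset Sp(1,1)$ and $L\subset Sp(n-1)$ is standard.
\item $U(1,k)\times L$, where $1\leq k\leq n$ and $L\subset Sp(n-k)$ is elementary.
\item $Sp(1)SO^0(1,k)\times L$, where $1\leq k\leq n$ and $L\subset Sp(n-k)$ is elementary.
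\item One action of type~{\rm(ii)} for each $\g{b}\in\{0,\g{a}\}$ and each congruence class of admissible pairs $(V,\cO)$ in $\g{g}_\alpha\cong\HH^{n-1}$, where $V$ is not a quaternionic subspace if $\g{b}=\g{a}$.
\end{enumerate}
\end{theoremC}

\begin{theoremD}
The following actions on $\OO H^2$ are polar. Every nontrivial, nontransitive polar action on $\OO H^2$ is orbit equivalent to exactly one of them.
\begin{enumerate}[{\rm (1)}]
\item The subgroups $Spin(9)$, $Spin(8)$, $Spin(7)\cdot SO(2)$ and $Spin(6)\cdot Spin(3)$ of $K$.
\item The connected stabilizer of a totally geodesic $\R H^2$ (totally real), $\C H^2$ or $\HH H^2$, or of a totally geodesic subspace of $\OO H^1$ of dimension $1$, $2$, $5$, $6$, $7$ or $8$.
\item One action of type~{\rm(ii)} for each $\g{b}\in\{0,\g{a}\}$ and each $Spin(7)$-orbit of subspaces $V\subset\g{g}_\alpha\cong\R^8$ with $\dim V\neq5$, where $\dim V\notin\{0,8\}$ if $\g{b}=\g{a}$. The group $Q$ is the connected stabilizer of $V$ in $K_0=Spin(7)$.
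\end{enumerate}
In {\rm(3)} there is one orbit of subspaces in each dimension other than $4$, and a closed interval of orbits in dimension $4$.
\end{theoremD}

For instance, $\HH H^2$ has exactly eighteen nontrivial, nontransitive polar actions up to orbit equivalence: items (1)--(5) contribute $5$, $1$, $2$, $2$ and $8$. Blocks of kind~(S) produce examples with no counterpart in $\C H^n$. The block with $d=4$ and $t=1/4$ has size two. It gives a polar action of cohomogeneity two on $\HH H^3$ with an orbit of codimension five whose slice representation is that of $SO(3)$ on traceless symmetric matrices. In $\HH H^6$ this slice representation occurs in a one-parameter family of inequivalent actions.

The division of the proof into a totally geodesic case and a parabolic case follows~\cite{DDK17}, as does the construction of the actions of type~(ii). In the parabolic case we choose the base point by means of the algebraic hull of the group. This leads to a short argument that is the same for $\C$, $\HH$ and $\OO$, and does not depend on the classifications in~\cite{DDK17,DDR21,DL26}.

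Section~\ref{sec:prelim} collects the tools we need, and Section~\ref{sec:examples} constructs the examples. Actions with a totally geodesic orbit are studied in Section~\ref{sec:tg}, and subgroups of a parabolic group in Section~\ref{sec:parabolic}. Theorem~B is proved in Section~\ref{sec:pairs}, and Theorems~A, C and~D in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Since we work with proper actions up to orbit equivalence, it suffices to consider closed connected subgroups of $G$. We write $V\ominus W$ for the orthogonal complement of $W$ in $V$.

\subsection{The hyperbolic spaces}\label{subsec:hyp}

See~\cite{BTV95,He78} for the following facts. Let $\theta$ be the Cartan involution. We use the inner product $\langle X,Y\rangle=-c\,\mathcal{B}(X,\theta Y)$ on $\g{g}$, where $\mathcal{B}$ is the Killing form and $c>0$. The transpose of $\ad X$ is $-\ad\theta X$. Let $B\in\g{a}$ satisfy $\alpha(B)=1$, and put $\g{n}=\g{g}_\alpha\oplus\g{g}_{2\alpha}$ and $\g{p}_\lambda=(1-\theta)\g{g}_\lambda$. The map $1-\theta$ is a $K_0$-equivariant homothety of $\g{n}$ onto $\g{p}\ominus\g{a}$. The decomposition $\g{p}=\g{a}\oplus\g{p}_\alpha\oplus\g{p}_{2\alpha}$ is the eigenspace decomposition of $(\ad B)^2$.

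The group $AN$ is simply transitive on $M$. The group $K_0AN$ is the stabilizer of a point $x_\infty$ of the ideal boundary $M(\infty)$, and $N$ acts freely on $M(\infty)\setminus\{x_\infty\}$. If $\F\neq\C$, then $G$ is the full isometry group.

For $Z\in\g{g}_{2\alpha}$ and $U\in\g{g}_\alpha$ put $J_ZU=[Z,\theta U]$. Then $\langle J_ZU,U'\rangle=\langle Z,[U,U']\rangle$, and $J_Z^2=-|Z|^2\id$ for a suitable $c$. If $\F=\HH$, these are the maps $J_z$, $z\in\ImH$, on $\g{g}_\alpha\cong\HH^{n-1}$. In that case $K$ acts on $\g{p}$ as $Sp(n)Sp(1)$, and $K_0$ acts on $\g{g}_\alpha$ as $Sp(n-1)Sp(1)$.

Each nonzero $\xi\in\g{p}$ lies in a unique $\F$-line $\F\xi$, which we simply call a \emph{line}. The group $K$ permutes the lines, and
\[
\F B=\g{a}\oplus\g{p}_{2\alpha},\qquad
\F(1-\theta)U=(1-\theta)\bigl(\R U\oplus\{J_ZU:Z\in\g{g}_{2\alpha}\}\bigr).
\]
A subspace $\g{s}\subset\g{p}$ is totally real if and only if $\F\xi\ominus\R\xi$ is orthogonal to $\g{s}$ for all nonzero $\xi\in\g{s}$. A subspace of $\g{g}_\alpha$ is totally real if and only if it is abelian.

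For $U,U'\in\g{g}_\alpha$ and $Z\in\g{g}_{2\alpha}$ we have
\begin{equation}\label{eq:brackets}
\begin{gathered}
{}[B,(1-\theta)U]=(1+\theta)U,\qquad [B,(1-\theta)Z]=2(1+\theta)Z,\\
[(1-\theta)U,(1-\theta)Z]=(1+\theta)J_ZU,\qquad [(1+\theta)Z,(1-\theta)U]=-(1-\theta)J_ZU,\\
[(1-\theta)U,(1-\theta)U']=(1+\theta)\bigl([U,U']-[\theta U,U']\bigr).
\end{gathered}
\end{equation}
Hence, for $X=T+aB+W+Z_0\in\g{k}_0\oplus\g{a}\oplus\g{g}_\alpha\oplus\g{g}_{2\alpha}$,
\begin{align}
\langle X,[(1-\theta)U,(1-\theta)U']\rangle&=\langle Z_0,[U,U']\rangle-2\langle[T,U],U'\rangle,\label{eq:UU}\\
\langle X,[(1-\theta)U,(1-\theta)Z]\rangle&=\langle W,J_ZU\rangle.\label{eq:UZ}
\end{align}
As $K$ is transitive on the unit sphere of $\g{p}$, the formulas~\eqref{eq:brackets} also give:
\begin{itemize}
\item[(L)] If $X,Y$ are $\R$-linearly independent vectors of a line $\ell$, then $\ad[X,Y]$ preserves $\ell$ and maps each nonzero $\xi\in\g{p}\ominus\ell$ to a nonzero vector of $\F\xi\ominus\R\xi$.
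\end{itemize}

Up to congruence, the complete totally geodesic submanifolds of $M$ are the standard subspaces $\F'H^k$, where $k\leq n$ and $\F'\subset\F$ is one of $\R,\C,\HH,\OO$, and the subspaces of the real hyperbolic space $\F H^1$; see~\cite{Wo63,CG74}. The tangent spaces of the standard $\R H^k$ and their conjugates are the totally real subspaces. For a Lie triple system $\g{f}\subset\g{p}$ this has the following consequences.
\begin{itemize}
\item[(T1)] If $\g{f}$ contains a line, then it is tangent to some $\F H^k$.
\item[(T2)] If $\g{f}$ is not totally real, then it contains two independent vectors of some line.
\item[(T3)] If $\exp_o\g{f}$ has a totally geodesic hypersurface, then $\g{f}$ is totally real or lies in a line.
\end{itemize}

\subsection{Polar actions}

Sections are totally geodesic, and there is one through every point. The slice representation of a polar action at $o$ is polar, and its sections are the tangent spaces of the sections through $o$; see~\cite{PaT87}. We use the following criterion, which goes back to Gorodski~\cite{Go04}; see~\cite[Corollary~3.2]{BD13} and~\cite[Proposition~2.3]{DDK17}.

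\begin{proposition}\label{prop:criterion}
Let $H\subset G$ be closed and connected, and let $\g{s}\subset\g{p}$ be a Lie triple system. Then $H$ acts polarly with section $\exp_o\g{s}$ if and only if $\g{s}$ is a section of the slice representation of $H_o$ on $\nu_o(H\cdot o)$ and $\langle\g{h},[\g{s},\g{s}]\rangle=0$.
\end{proposition}

Whenever we apply this, $H\cdot o$ will be diffeomorphic to a Euclidean space, so $H_o$ will be connected. Recall that a proper action and its slice representations have the same cohomogeneity.

\begin{lemma}\label{lemma:same}
If $H\subset H'$ are closed connected subgroups of $G$ with the same cohomogeneity, then they have the same orbits.
\end{lemma}

\begin{proof}
For $p$ in an open dense set, $H\cdot p$ is open and closed in $H'\cdot p$, so the two orbits agree. Let $p\in M$ be a limit of such points $p_j$, and let $h'\in H'$. Then $h'p_j=h_jp_j$ with $h_j\in H$. By properness a subsequence of $(h_j)$ converges to some $h\in H$, and $h'p=hp$.
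\end{proof}

\begin{proposition}\label{prop:reps}
Let a compact connected group $Q$ act orthogonally and polarly on a Euclidean vector space $V$.
\begin{enumerate}[{\rm (a)}]
\item There is an orthogonal decomposition $V=V_1\oplus\dots\oplus V_r$ such that $Q$ has the same orbits as a product $\hat Q=\hat Q_1\times\dots\times\hat Q_r$. Each $\hat Q_i\subset SO(V_i)$ is either $SO(V_i)$ or the connected isotropy group of an irreducible symmetric space of rank at least two.
\item If $V=V'\oplus V''$ is an invariant orthogonal decomposition, then the orbits in $V$ are the products of orbits in $V'$ and $V''$, and the sections of $V$ are the sums of sections of $V'$ and $V''$.
\item An element $T\in\g{so}(V)$ lies in the Lie algebra $\hat{\g{q}}$ of $\hat Q$ if and only if $\langle T\g{s},\g{s}\rangle=0$ for every section $\g{s}$. In particular, $\hat Q$ depends only on the orbits, and $Q$ acts through~$\hat Q$.
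\item Let $\g{s}$ be a section. If the action is nontrivial, some element of $Q$ acts on $\g{s}$ as a reflection in a hyperplane. If $\dim\g{s}\geq2$, then $V$ is spanned by the sections that meet $\g{s}$ in a nonzero subspace.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) is Dadok's theorem~\cite{Da85}, and (b) follows from it.

The condition in (c) is clearly necessary. If it holds, the vector field $T$ is tangent to the principal orbits. Its flow then preserves all continuous invariant functions, hence all orbits and all $V_i$. Suppose $\hat Q_i\neq SO(V_i)$. The closed group generated on $V_i$ by $\hat Q_i$ and this flow is connected, irreducible and not transitive on the unit sphere. By Simons' theorem on holonomy systems~\cite{Si62}, it preserves the curvature tensor of the symmetric space, so it equals $\hat Q_i$.

For (d), the normalizer of $\g{s}$ in $Q$ induces a finite group on $\g{s}$ whose orbits are the intersections of $\g{s}$ with the $Q$-orbits~\cite{PaT87}. This group is therefore the Weyl group of the symmetric space given by~(a), which is generated by reflections. Finally, $V$ is the sum of $\g{s}$ and the root spaces $V_\lambda$. For $v\in V_\lambda$ the subspace $\ker\lambda+\R v$ is abelian, so it lies in a section.
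\end{proof}

We need two further results on compact groups.

\begin{theorem}[Eschenburg--Heintze~\cite{EH99}]\label{th:EH}
Let $\hat Q$ be the connected isotropy group of an irreducible symmetric space of rank at least two. Let $Q\subsetneq\hat Q$ be a closed connected subgroup with the same orbits on the tangent space. Then either the space is Hermitian and $\g{q}=[\hat{\g{q}},\hat{\g{q}}]$, or $\g{q}\subset\hat{\g{q}}$ is one of
\[
\g{so}(2)\oplus\g{g}_2\subset\g{so}(2)\oplus\g{so}(7),\qquad
\g{so}(k)\oplus\g{spin}(7)\subset\g{so}(k)\oplus\g{so}(8),\quad k=2,3.
\]
\end{theorem}

\begin{theorem}[Montgomery--Samelson~\cite{MS43}]\label{th:MS}
If an almost direct product of two compact connected Lie groups acts transitively on a sphere, then so does one of the two factors.
\end{theorem}

\subsection{Real subspaces of a quaternionic vector space}

We have $J_pJ_q=J_{pq}$ and $J_q^t=J_{\bar q}$. Define $\rho\colon Sp(m)Sp(1)\to SO(3)$ by $kJ_zk^{-1}=J_{\rho(k)z}$ for $z\in\ImH$. Let $(z_1,z_2,z_3)$ be an orthonormal basis of $\ImH$. Given a Euclidean space $V$ and a linear map $P\colon\ImH\to\g{so}(V)$, consider the symmetric operator
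\[
\Gamma=\id+\sum_{a=1}^3P_{z_a}\otimes J_{z_a}\qquad\text{on }V\otimes_\R\HH .
\]
It does not depend on the basis.

\begin{lemma}\label{lemma:gram}
\begin{enumerate}[{\rm (a)}]
\item The map $P$ is induced by a linear isometric embedding $V\to\HH^m$ if and only if $\Gamma$ is positive semidefinite and $\rank\Gamma\leq4m$. In that case the $\HH$-span of $V$ has real dimension $\rank\Gamma$.
\item Let $f\colon V\to V'$ be a linear isometry between real subspaces of $\HH^m$, and let $\tau\in SO(3)$. Then $f$ extends to some $k\in Sp(m)Sp(1)$ with $\rho(k)=\tau$ if and only if $fP_z=P'_{\tau z}f$ for all $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V\subset\HH^m$. Since $\langle\bar qp,z_a\rangle=\langle J_{z_a}p,q\rangle$, for $v,v'\in V$ and $p,q\in\HH$ we get
\begin{equation}\label{eq:gram}
\langle J_pv,J_qv'\rangle=\langle J_{\bar qp}v,v'\rangle=\langle\Gamma(v\otimes p),v'\otimes q\rangle .
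\end{equation}
This proves necessity in (a), and the statement about the span. Conversely, suppose $\Gamma\geq0$, and give $(V\otimes\HH)/\ker\Gamma$ the inner product $\langle\Gamma\,\cdot,\cdot\rangle$. The maps $v\otimes p\mapsto v\otimes qp$ commute with $\Gamma$. The quotient can therefore be identified isometrically with $\HH^e$, $4e=\rank\Gamma$, so that these maps become the $J_q$. The embedding $v\mapsto v\otimes1$ is isometric and induces $P$.

In (b) necessity is clear. For sufficiency, composing with a suitable $J_q$, $|q|=1$, reduces us to $\tau=\id$. By~\eqref{eq:gram}, the rule $J_pv\mapsto J_pf(v)$ then defines an $\HH$-linear isometry between the $\HH$-spans of $V$ and $V'$. It extends to an element of $Sp(m)$.
\end{proof}

\subsection{Algebraic hulls}\label{subsec:hull}

We identify $\g{g}$ with the algebraic Lie algebra $\ad\g{g}$. For a subalgebra $\g{h}$, let $\g{h}^a$ be the smallest algebraic subalgebra containing it. We use the following standard facts; see~\cite[\S7]{Bo91}. One has $[\g{h}^a,\g{h}^a]=[\g{h},\g{h}]$. Subalgebras consisting of nilpotent elements are algebraic, and so are subalgebras generated by algebraic ones. An algebraic subalgebra contains the elliptic and hyperbolic parts of its semisimple elements.

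By Mostow~\cite{Mo56}, $\g{h}^a=\g{l}\oplus\g{u}$, where $\g{u}$ is an ideal of nilpotent elements and $\g{l}$ is algebraic and fully reducible. Moreover, a fully reducible subalgebra of $\g{k}_0\oplus\g{a}\oplus\g{n}$ is conjugate under $N$ to a subalgebra of $\g{k}_0\oplus\g{a}$. By~\cite{Mo55}, every fully reducible algebraic subalgebra of $\g{g}$ is conjugate to a $\theta$-invariant one.

The next lemma is a form of a known dichotomy; compare~\cite{CG74,AD03}.

\begin{lemma}\label{lemma:dichotomy}
A closed connected subgroup $H\subset G$ either fixes a point of $M(\infty)$ or, after conjugation, satisfies $\g{h}=(\g{h}\cap\g{k})\oplus\g{f}$ with $\g{f}\subset\g{p}$. In the latter case the orbit $H\cdot o=\exp_o\g{f}$ is totally geodesic.
\end{lemma}

\begin{proof}
If $\g{u}\neq0$, the unipotent group $\Exp\g{u}$ is conjugate to a nontrivial subgroup of $N$. It has exactly one fixed point in $M(\infty)$, and $H$ fixes this point because it normalizes $\g{u}$.

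If $\g{u}=0$, we may assume that $\g{h}^a$ is $\theta$-invariant. Then $\g{h}^a=\g{c}\oplus[\g{h},\g{h}]$, where $\g{c}$ is its center, and both summands are $\theta$-invariant. If there is a nonzero $X\in\g{c}\cap\g{p}$, then $H$ fixes the endpoints of the geodesic $\Exp(\R X)\cdot o$. Otherwise $\g{f}=\g{h}^a\cap\g{p}$ lies in $[\g{h},\g{h}]\subset\g{h}$, which gives the decomposition.
\end{proof}

\section{New examples of polar actions}\label{sec:examples}

The groups in Theorem~A are $\Exp(\g{f})Q$ and $Q\Exp(\g{b})\Exp(\g{w}\oplus\g{g}_{2\alpha})$, so they are closed. The proof of their polarity in type~(ii) is that of~\cite[Theorem~3.1]{DDK17}.

\begin{proposition}\label{prop:examples}
The groups of types {\rm(i)} and {\rm(ii)} act polarly with totally real sections.
\end{proposition}

\begin{proof}
We apply Proposition~\ref{prop:criterion}; totally real subspaces are Lie triple systems. In type~(i), let $\g{s}$ be a totally real section of $\g{p}\ominus\g{f}$. Then $[\g{s},\g{s}]\subset\g{k}$ is orthogonal to $\g{f}$. It is orthogonal to $\g{q}$ because $\langle[\g{q},\g{s}],\g{s}\rangle=0$.

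In type~(ii), let $\g{s}_1$ be a totally real section of $V$. Then $\g{s}=(\g{a}\ominus\g{b})\oplus(1-\theta)\g{s}_1$ is totally real, and it is a section of the slice representation on $(\g{a}\ominus\g{b})\oplus(1-\theta)V$. Let $U,U'\in\g{s}_1$. By~\eqref{eq:UU}, $\g{h}$ is orthogonal to $[(1-\theta)U,(1-\theta)U']$. It is orthogonal to $[B,(1-\theta)U]=(1+\theta)U$ because $U\perp\g{w}$.
\end{proof}

We now construct admissible pairs. The next lemma explains the inequalities in the definition of a block.

\begin{lemma}\label{lemma:spectrum}
Let $P$ have one of the forms {\rm(R)}, {\rm(C)}, {\rm(H)}, {\rm(S)}, without assuming the bounds on $|u|$, $a_1+a_2-a_3$ or $t$. Then $\Gamma\geq0$ if and only if the corresponding bounds hold, and in that case $\rank\Gamma=4e$.
\end{lemma}

\begin{proof}
In kind (R), $\Gamma=\id$. In kind (C), $\Gamma=\id+I\otimes J_u$ has eigenvalues $1\pm|u|$ with equal multiplicities.

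In kind (H), choose positively oriented orthonormal bases with $Dz_i=a_iz_i'$. Then $\Gamma=\id+\sum_ia_iT_i$, where the $T_i=J_{z_i'}\otimes J_{z_i}$ are commuting traceless symmetric involutions with $T_1T_2T_3=\id$. The eigenvalues are thus the four numbers $1+\sum_i\varepsilon_ia_i$ with $\varepsilon_1\varepsilon_2\varepsilon_3=1$, each counted $4l$ times. The smallest is $1-a_1-a_2+a_3$.

In kind (S), let $S^d$ be the irreducible complex $\g{sp}(1)$-module of dimension $d+1$. The Casimir element $-\sum_az_a^2$ acts on it as $d(d+2)$. Under $\sigma\otimes\id+\id\otimes J$, the complexification of $V\otimes\HH$ is a multiple of $S^d\otimes S^1=S^{d+1}\oplus S^{d-1}$, and the Casimir element acts as
\[
d(d+2)+3-2\sum_a\sigma(z_a)\otimes J_{z_a}.
\]
It follows that $\Gamma$ equals $1-td$ on $S^{d+1}$ and $1+t(d+2)$ on $S^{d-1}$. These modules have dimensions $d+2$ and $d$, which gives the claim.
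\end{proof}

\begin{proposition}\label{prop:realization}
The sum $(V,\cO,P)$ of a compatible family of blocks of total size at most $m$ comes from an admissible pair in $\HH^m$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lemma:spectrum} and~\ref{lemma:gram}(a), we can embed $V$ in $\HH^m$ so that it induces $P$. Define a compact connected group $Q_0\subset SO(V)$ as follows. Take the product of the connected isotropy groups of the blocks of kinds (R) and (C), and of the groups $Sp(l)$ of the blocks of kind (H). This product commutes with all $P_z$. If there is a block of kind (S), add two more factors. The first is the normal subgroup of its isotropy group complementary to $\sigma(\g{sp}(1))$. The second is $Sp(1)$, acting through $\sigma$ on that block, by $q\mapsto J_q$ on the blocks of kind (H), and trivially on those of kind (R). By compatibility, $q\in Sp(1)$ conjugates $P_z$ to $P_{qz\bar q}$.

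The orbits of $Q_0$ are the members of $\cO$. By Lemma~\ref{lemma:gram}(b), every element of $Q_0$ extends to $Sp(m)Sp(1)$. All these extensions form a compact group, whose identity component $Q$ restricts onto $Q_0$. Thus $Q$ acts polarly on $V$ with orbits $\cO$. Every $P_z$ lies in $\hat{\g{q}}$, so the sections are totally real by Proposition~\ref{prop:reps}(c).
\end{proof}

The next two sections show that types (i) and (ii) exhaust all polar actions. By Lemma~\ref{lemma:dichotomy} there are two cases. If $\g{h}$ is $\theta$-invariant, we only have to prove that sections are totally real. If $H\subset K_0AN$, we will see that the action is of type~(ii) unless it has a totally geodesic orbit properly contained in an $\F H^1$. The result of the next section covers this exceptional situation too.

\section{Actions with a totally geodesic orbit}\label{sec:tg}

The use of a Weyl group reflection in the following proof is borrowed from the compact case~\cite{PT99}.

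\begin{proposition}\label{prop:real}
Let a closed connected group $H\subset G$ act polarly and nontrivially. Suppose that $H\cdot o$ is totally geodesic with tangent space $\g{f}\subset\g{p}$, and that either $\g{f}\subset\g{h}$, or $\g{f}$ is a nonzero proper subspace of a line. Then the sections are totally real.
\end{proposition}

\begin{proof}
Put $\nu=\g{p}\ominus\g{f}$, and let $\g{s}\subset\nu$ be a section of the slice representation. We may assume $\nu\neq0$.

Suppose first that $\nu$ lies in a line. Then $\g{f}$ contains a line, so $\g{f}\subset\g{h}$, and $\nu$ is a line by (T1). We may assume $\F B\subset\g{f}$. By~\eqref{eq:brackets}, $(1+\theta)\g{g}_{2\alpha}\subset\g{h}$, and this subspace maps each unit vector $\xi\in\nu$ onto $\nu\ominus\R\xi$. Hence $\dim\g{s}=1$ and we are done. From now on, $\nu$ lies in no line.

We claim that the slice representation is nontrivial. Otherwise $\nu=\g{s}$ is a Lie triple system, and $\g{f}\neq0$ because $H$ acts nontrivially. If $\g{f}$ were a proper subspace of a line, $\nu$ would contain a line and have dimension not divisible by $\dim_\R\F$, contrary to (T1). So $\g{f}\subset\g{h}$ and $\dim\g{f}\geq2$, and $[\g{f},\g{f}]$ annihilates $\nu$. If $\g{f}$ contained two independent vectors of a line, then $\nu$ would lie in that line by (L). Thus $\g{f}$ is totally real by (T2). Let $X,Y\in\g{f}$ be orthonormal. Some element of $\Exp(\R[X,Y])$ takes $X$ to $Y$, and therefore takes $\F X$ to the orthogonal line $\F Y$. But it fixes $\F X\ominus\R X\subset\nu$ pointwise. This contradiction proves the claim.

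By Proposition~\ref{prop:reps}(d), some element of $H_o$ acts on $\g{s}$ as a reflection. Its fixed set in $\exp_o\g{s}$ is a totally geodesic hypersurface. If $\g{s}$ is not totally real, then $\dim\g{s}\geq2$, and $\g{s}$ lies in a line $\ell$ by (T3). Every section of $\nu$ is conjugate to $\g{s}$, so it also lies in a line. Those that meet $\g{s}$ nontrivially must lie in $\ell$. They span $\nu$ by Proposition~\ref{prop:reps}(d), so $\nu\subset\ell$, which we have excluded.
\end{proof}

\section{The parabolic case}\label{sec:parabolic}

In this section $H$ is a closed connected subgroup of $K_0AN$. Let $Q$ be the closure of its image under the homomorphism $K_0AN\to K_0$. We begin with a normal form that does not involve polarity.

\begin{lemma}\label{lemma:normal}
After conjugating $H$ by an element of $N$, there are $\g{b}\in\{0,\g{a}\}$ and a subalgebra $\g{u}\subset\g{n}$ with the following properties.
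\begin{enumerate}[{\rm (a)}]
\item $Q$ and $\g{b}$ normalize $\g{u}$, and $H$ lies in the closed group $\tilde H=Q\Exp(\g{b})\Exp(\g{u})$.
\item The projection of $\g{h}$ to $\g{a}\oplus\g{n}$ is $\g{b}\oplus\g{u}$. In particular, $H\cdot o=\tilde H\cdot o$.
\item If $\g{b}=\g{a}$, then $\g{u}\subset\g{h}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\g{h}^a=\g{l}\oplus\g{u}\subset\g{k}_0\oplus\g{a}\oplus\g{n}$ as in~\S\ref{subsec:hull}. The nilpotent elements of $\g{k}_0\oplus\g{a}\oplus\g{n}$ lie in $\g{n}$, so $\g{u}\subset\g{n}$. After conjugation, $\g{l}\subset\g{k}_0\oplus\g{a}$. Since $\g{l}$ is algebraic, $\g{l}=\g{l}_0\oplus\g{b}$ with $\g{l}_0=\g{l}\cap\g{k}_0$ and $\g{b}=\g{l}\cap\g{a}$. The projection of $\g{h}$ to $\g{k}_0$ lies in $\g{l}_0$, which gives~(a).

For (b) it suffices to show that $\g{h}+\g{l}_0=\g{h}^a$. If $\g{b}=\g{a}$, then $\g{u}=[\g{a},\g{u}]\subset[\g{h}^a,\g{h}^a]\subset\g{h}$, which is~(c). In this case $\g{h}$ is not contained in the algebraic subalgebra $\g{k}_0\oplus\g{n}$, and the equality follows. If $\g{b}=0$, then $\g{h}+\g{l}_0$ is a subalgebra because it contains $[\g{h}^a,\g{h}^a]$. It is the sum of $\g{l}_0$ and a subalgebra of $\g{u}$. Hence it is algebraic, and equals $\g{h}^a$.
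\end{proof}

\begin{theorem}\label{th:parabolic}
Let $H$ be as in Lemma~\ref{lemma:normal}, and assume that it acts polarly and nontrivially. Then $H$ and $\tilde H$ have the same orbits. Moreover, either $\tilde H$ is of type~{\rm(ii)}, or $\g{b}=\g{a}$ and $\g{u}\subsetneq\g{g}_{2\alpha}$.
\end{theorem}

\begin{proof}
The normal space of $H\cdot o$ at $o$ is $\nu=(\g{a}\ominus\g{b})\oplus(1-\theta)(\g{n}\ominus\g{u})$, and $H_o\subset Q\subset K_0$. In this proof a section means a section of the representation of $H_o$ on $\nu$. Each section $\g{s}$ is a Lie triple system with $\g{h}\perp[\g{s},\g{s}]$, and $\nu$ is the union of the sections.

\begin{claim}
We have $\g{u}=\g{w}\oplus\g{r}$ with $\g{w}\subset\g{g}_\alpha$ and $\g{r}\subset\g{g}_{2\alpha}$.
\end{claim}

If $\g{b}=\g{a}$, this holds because $\g{a}$ normalizes $\g{u}$. If $\g{b}=0$, then $B\in\nu$ is fixed by $H_o$, so it lies in every section. Every section is therefore invariant under $(\ad B)^2$, and hence so is $\nu$. The claim follows.

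Put $V=\g{g}_\alpha\ominus\g{w}$ and $Y=\g{g}_{2\alpha}\ominus\g{r}$. By Proposition~\ref{prop:reps}(b), the sections are exactly the subspaces
\begin{equation}\label{eq:section}
\g{s}=(\g{a}\ominus\g{b})\oplus(1-\theta)\g{s}_1\oplus(1-\theta)\g{s}_2,
\end{equation}
where $\g{s}_1$ and $\g{s}_2$ are arbitrary sections for the actions of $H_o$ on $V$ and $Y$. If $\g{b}=0$, the $\theta$-invariant subalgebra $\g{s}\oplus[\g{s},\g{s}]$ contains $B$, so by~\eqref{eq:brackets} it contains $\g{s}_1$ and $\g{s}_2$. Taking brackets and projecting to $\g{p}$, we obtain
\begin{equation}\label{eq:closed}
[\g{s}_1,\g{s}_1]\subset\g{s}_2\quad\text{and}\quad J_Z\g{s}_1\subset\g{s}_1\ \text{ for all }Z\in\g{s}_2,\qquad\text{if }\g{b}=0.
\end{equation}

\begin{claim}
If $Y\neq0$, then $\g{w}=0$ and $\g{b}=\g{a}$.
\end{claim}

Fix a nonzero $Z\in Y$. For every $U\in V$ there is a section~\eqref{eq:section} with $U\in\g{s}_1$ and $Z\in\g{s}_2$. Then~\eqref{eq:UZ} and Lemma~\ref{lemma:normal}(b) give $J_ZU\perp\g{w}$. Thus $J_Z\g{w}\perp V$. On the other hand, $[\g{w},\g{w}]\subset\g{r}$ is orthogonal to $Z$, so $J_Z\g{w}\perp\g{w}$. Hence $J_Z\g{w}=0$, that is, $\g{w}=0$.

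Suppose now that $\g{b}=0$. Since $\g{s}_1$ and $\g{s}_2$ can be chosen independently, \eqref{eq:closed} shows that $J_Z$ preserves every section of $V=\g{g}_\alpha$. It therefore preserves all normal spaces, and all tangent spaces, of a principal $H_o$-orbit in $\g{g}_\alpha$. This orbit is a compact connected complex submanifold of the complex vector space $(\g{g}_\alpha,J_Z/|Z|)$, so it is a point. Thus $\g{s}_1=\g{g}_\alpha$, and $\g{s}_2=\g{g}_{2\alpha}$ by~\eqref{eq:closed}. Then $\g{s}=\g{p}$ and $H$ acts trivially, a contradiction.

\begin{claim}
If $Y=0$, then $\g{s}_1$ is abelian.
\end{claim}

For $\g{b}=0$ this is~\eqref{eq:closed}. For $\g{b}=\g{a}$ we have $\g{g}_{2\alpha}\subset\g{h}$ by Lemma~\ref{lemma:normal}(c), and we apply~\eqref{eq:UU} with $X\in\g{g}_{2\alpha}$.

\begin{claim}
The groups $Q$ and $H_o$ have the same orbits on $\nu$.
\end{claim}

First we check that $\g{b}\oplus\g{u}\perp[\g{s},\g{s}]$ for every section $\g{s}$. If $\g{b}=\g{a}$, this holds because $\g{a}\perp\g{k}$ and $\g{u}\subset\g{h}$. If $\g{b}=0$, then $Y=0$ and $\g{s}_1$ is abelian by Claims~2 and~3. So~\eqref{eq:brackets} gives $[\g{s},\g{s}]\subset\g{k}_0\oplus(1+\theta)V$, which is orthogonal to $\g{u}$.

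Since $\g{h}\perp[\g{s},\g{s}]$, the $\g{k}_0$-component $T$ of any element of $\g{h}$ is also orthogonal to $[\g{s},\g{s}]$. Equivalently, $\langle[T,\g{s}],\g{s}\rangle=0$. By Proposition~\ref{prop:reps}(c), the image of $H$ in $K_0$ preserves each $H_o$-orbit in $\nu$. So does its closure $Q$, and the claim follows.

As $\tilde H_o=Q$, the groups $H\subset\tilde H$ have the same cohomogeneity, and hence the same orbits by Lemma~\ref{lemma:same}. If $Y=0$, Claims~3 and~4 say that $\tilde H$ is of type~(ii). If $Y\neq0$, Claim~2 gives the second alternative.
\end{proof}

\section{The classification of admissible pairs}\label{sec:pairs}

Let $(V,\cO)$ be an admissible pair in $\HH^m$, given by a group $Q$. Write $V=\bigoplus V_i$ and $\hat Q=\prod\hat Q_i$ as in Proposition~\ref{prop:reps}(a). All sections are conjugate under $Q$, so all are totally real. By Proposition~\ref{prop:reps}(c), this means that
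\[
P(\ImH)\subset\hat{\g{q}}.
\]
For $V=\HH^m$, the idea of locating the quaternionic structure inside the isotropy algebra appears in~\cite{PT99}. We conclude that $P$ is the direct sum of maps $P^i\colon\ImH\to\hat{\g{q}}_i$. These maps are $Q$-equivariant, where $Q$ acts on $\ImH$ through $\rho$. Let $Q'$ be the identity component of $Q\cap\ker\rho$.

\begin{lemma}\label{lemma:blocks}
Each $V_i$, with its orbits and the map $P^i$, is a block. If it is of kind~{\rm(S)}, then $\rho(Q_1)=SO(3)$ for every closed connected $Q_1\subset Q$ that has the same orbits on $V_i$ as $Q$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lemma:gram}(a) and~\ref{lemma:spectrum}, the bounds on the parameters hold automatically. We only need to find the form of $P^i$.

\emph{Case 1: $\hat Q_i\neq SO(V_i)$, or $\dim V_i\leq3$.} Let $\g{q}_i$ be the image of $\g{q}$ in $\hat{\g{q}}_i$. If $\dim V_i\leq3$, then $\g{q}_i=\hat{\g{q}}_i$. Otherwise Theorem~\ref{th:EH} applies. In all cases $\g{q}_i$ contains every three-dimensional simple ideal of $\hat{\g{q}}_i$. Any other simple ideal is an irreducible $\g{q}_i$-module, or splits into irreducible modules of dimensions $14+7$ or $21+7$. So the submodule $P^i(\ImH)$, which has dimension at most three, lies in the sum of the center and the three-dimensional simple ideals.

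The center is zero unless the symmetric space is Hermitian, when it is $\R I$. If $P^i$ takes values in the center, we get kind (R) or (C).

Otherwise $P^i$ has a nonzero component in a three-dimensional simple ideal $\g{j}$. As $\g{j}$ is an irreducible $Q$-module, this component is an isomorphism of modules. Hence $\rho(Q)=SO(3)$. The other components of $P^i$ vanish, because $\g{j}\subset\g{q}_i$ acts trivially on their targets. By Schur's lemma $P^i\colon\ImH\to\g{j}$ is a similarity. Thus $P^i=t\sigma$, where $t\neq0$ and $\sigma$ is a Lie algebra isomorphism. Since $\hat Q_i$ is connected and irreducible on $V_i$, the $\g{j}$-module $V_i$ is isotypic.

By Cartan's list~\cite{He78}, the spaces of this case whose isotropy algebra has an ideal $\g{sp}(1)$ are the following: the Grassmannians of complex $2$-planes and of real $4$-planes of rank at least two, and the five exceptional quaternion-K\"ahler spaces, with $d=1$; the Grassmannians of real $3$-planes, including $S^3$, with $d=2$; the space $G_2/SO(4)$ with its second ideal, $d=3$; and $SU(3)/SO(3)$, with $d=4$. This is kind (S). The proof that $\rho(Q)=SO(3)$ applies equally to any $Q_1$ as in the statement.

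\emph{Case 2: $\hat Q_i=SO(V_i)$ and $\dim V_i\geq4$.} As in~\cite{DDR21}, we use Theorem~\ref{th:MS}. Write $Q$ as an almost direct product $Q'Q''$, where $Q''$ is locally isomorphic to $\rho(Q)$. One of the two factors is transitive on the unit sphere of $V_i$.

If $Q'$ is transitive, it is irreducible on $V_i$. Its commutant is then a division algebra, closed under transposition, that contains $P^i(\ImH)$. If $Q''$ is transitive, then $\dim V_i=4$, $\rho(Q'')=SO(3)$, and $Q''$ acts as one of the two simple factors of $SO(4)$. By equivariance, the component of $P^i$ in the other ideal of $\g{so}(4)$ vanishes.

In both cases $P^i$ takes values in the skew-symmetric part of a subalgebra of $\End(V_i)$ that is closed under transposition and isomorphic to $\R$, $\C$ or $\HH$. We get kind (R), (C) or (H) according as $\rank P^i$ is $0$, $1$ or at least $2$.
\end{proof}

\begin{lemma}\label{lemma:compatible}
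For suitable identifications of the blocks of kind {\rm(H)} with $\HH^l$, the family of blocks $V_i$ is compatible.
\end{lemma}

\begin{proof}
Suppose that $V_1$ is of kind (S). Then $\rho(Q)=SO(3)$, so for each $i$ the norm of $P^i_z$ depends only on $|z|$. This excludes kind (C). In kind (H) it shows that $D$ is a real multiple of a rotation. Changing the identification with $\HH^l$ by some $J_q$ makes $D$ a multiple of the identity.

Assume that $V_2$ is also of kind (S). Take $v\in V_1$ on a principal orbit of the action on $V_1$, and let $S$ be the identity component of its stabilizer in $Q$. Since the orbits in $V_1\oplus V_2$ are products, $S$ has the same orbits on $V_2$ as $Q$. Lemma~\ref{lemma:blocks} gives $\rho(S)=SO(3)$, so $Q=Q'S$. Now $S$ fixes pointwise the section of $V_1$ through $v$, which is the normal space of a principal orbit. Hence $Q'$ has the same orbits on $V_1$ as $Q$. As $\rho(Q')$ is trivial, this contradicts Lemma~\ref{lemma:blocks}.
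\end{proof}

\begin{proof}[Proof of Theorem~B]
By the last two lemmas, an admissible pair is the sum of a compatible family. Its total size is at most $m$ by Lemmas~\ref{lemma:gram}(a) and~\ref{lemma:spectrum}. The converse is Proposition~\ref{prop:realization}.

By Lemma~\ref{lemma:gram}(b), two admissible pairs are congruent if and only if there are $\tau\in SO(3)$ and a linear isometry $f\colon V\to V'$ with $f\cO=\cO'$ and $fP_z=P'_{\tau z}f$. Such an $f$ conjugates $\hat Q$ to the corresponding group of $V'$. It therefore matches the blocks of dimension greater than one, and the numbers of one-dimensional blocks agree. The kind of a block and its space $X$ are determined by $\hat Q_i\subset SO(V_i)$ and $\rank P^i$. It remains to decide, for fixed $\tau$, when $f$ exists between two blocks with the same kind and the same $X$.

In kind (R) there is no condition. In kind (C) we need $fIf^{-1}=\pm I'$ and $u'=\pm\tau u$, with equal signs. Both signs occur, since $X$ has an antiholomorphic isometry fixing the base point.

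In kind (H), the maps $P_z$ generate the algebra $\{J_q:q\in\HH\}$, because $\rank D\geq2$. So $f$ induces an automorphism $\tau_1\in SO(3)$ of $\HH$, and the condition reads $\tau_1D=D'\tau$. Every $\tau_1$ is induced by some $f=J_q$.

In kind (S), the identity $[P_z,P_{z'}]=tP_{[z,z']}$ determines $t$, and hence $\sigma$ and $d$. So $(d,t)=(d',t')$ is necessary. For the converse, note that two ideals with the same $d$ occur only for real Grassmannians whose isotropy group has a factor $SO(4)$ or equals $SO(3)\times SO(3)$. There they are permuted transitively by isometries fixing the base point. We may thus assume that $\sigma$ and $\sigma'\circ\tau$ have the same image. They are then conjugate under the isotropy group, since all automorphisms of $\g{sp}(1)$ are inner.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~A]
The groups of types (i) and (ii) act polarly with totally real sections by Proposition~\ref{prop:examples}. Conversely, let $H\subset G$ be closed and connected, acting polarly and nontrivially. If $H$ fixes no point of $M(\infty)$, then it is conjugate to a group of type~(i) by Lemma~\ref{lemma:dichotomy} and Proposition~\ref{prop:real}.

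Otherwise we may assume $H\subset K_0AN$. By Theorem~\ref{th:parabolic}, it only remains to consider $H=QA\Exp(\g{u})$ with $\g{u}\subsetneq\g{g}_{2\alpha}$. Then $\g{f}=\g{a}\oplus(1-\theta)\g{u}$ is a proper subspace of the line $\F B$, and so a Lie triple system. The subalgebra $\g{h}'=(\g{q}+[\g{f},\g{f}])\oplus\g{f}$ belongs to a closed connected group $H'$, which contains $H$ by~\eqref{eq:brackets}. Comparing dimensions, $H\cdot o=H'\cdot o=\exp_o\g{f}$. By Proposition~\ref{prop:real}, the sections of $H$ are totally real.

The normal space at $o$ is $\g{p}_\alpha\oplus(\F B\ominus\g{f})$. Each section of the slice representation is the sum of a totally real subspace of $\g{p}_\alpha$ and a one-dimensional subspace of $\F B\ominus\g{f}$. By (L), $[\g{f},\g{f}]$ maps such a section into its orthogonal complement. By Proposition~\ref{prop:reps}(c), the slice representations of $H$ and $H'$ have the same orbits. So $H'$ is of type~(i), and it has the orbits of $H$ by Lemma~\ref{lemma:same}.
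\end{proof}

Next we solve the equivalence problem in type~(ii). For such an action, $\cO$ denotes the partition of $V$ into $Q$-orbits.

\begin{proposition}\label{prop:congruence}
Let $\F\in\{\HH,\OO\}$.
\begin{enumerate}[{\rm (a)}]
\item The orbits of an action of type {\rm(ii)} depend only on $(\g{b},V,\cO)$.
\item Such an action has a totally geodesic orbit if and only if $\g{b}=\g{a}$ and $V$ is invariant under all $J_Z$.
\item Two actions of type {\rm(ii)} without totally geodesic orbits are orbit equivalent if and only if $\g{b}=\g{b}'$ and some $k\in K_0$ maps $(V,\cO)$ to $(V',\cO')$.
\end{enumerate}
\end{proposition}

\begin{proof}
Give the point $\Exp(U+Z)\Exp(tB)\cdot o$ the coordinates $(U,Z,t)\in\g{g}_\alpha\times\g{g}_{2\alpha}\times\R$. The $t$-lines are geodesics, and the level sets of $t$ are horospheres. The element $\Exp(U_0+Z_0)\Exp(sB)k$ of $NAK_0$ acts on the first and last coordinates by
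\begin{equation}\label{eq:affine}
U\mapsto U_0+e^s\Ad(k)U,\qquad t\mapsto t+s .
\end{equation}
Hence the orbits of a group $H$ of type (ii) are the sets
\begin{equation}\label{eq:orbits}
\{U\in\g{w}+Q\cdot v,\ t=t_0\}\ \text{ if }\g{b}=0,\qquad
\{U\in\g{w}+e^tQ\cdot v\}\ \text{ if }\g{b}=\g{a},
\end{equation}
with $v\in V$ and $t_0\in\R$. This proves (a).

If $\g{b}=0$, the orbits have positive dimension and lie in horospheres, so none is totally geodesic. If $\g{b}=\g{a}$, then $H\cdot o$ is a union of $t$-lines. Any two orbits are at finite Hausdorff distance, so a totally geodesic orbit contains these geodesics and equals $H\cdot o$. Its tangent space contains $\F B$, and by (T1) the subspaces $\g{w}$ and $V$ are invariant under all $J_Z$. Conversely, in that case $H\cdot o$ is a standard $\F H^k$. This proves (b).

Sufficiency in (c) follows from (a). For necessity, let $\phi\in G$ map the orbits of $H$ to those of $H'$. Let $\bar H$ be the identity component of the closed group of all isometries that preserve each $H$-orbit, and define $\bar H'$ in the same way. By Lemma~\ref{lemma:dichotomy}, each of these groups fixes a point of $M(\infty)$. This point can only be $x_\infty$, since both contain $\Exp\g{g}_{2\alpha}$. As $\phi\bar H\phi^{-1}=\bar H'$, the isometry $\phi$ fixes $x_\infty$, and so acts as in~\eqref{eq:affine}. In particular $\g{b}=\g{b}'$.

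The $U$-coordinates of the orbit $\phi(H\cdot o)$ form the affine subspace $U_0+\Ad(k)\g{w}$. By~\eqref{eq:orbits} there is $v\in V'$ such that this set is $\g{w}'+Q'\cdot v$ if $\g{b}=0$, and $\g{w}'+\R_{>0}\,Q'\cdot v$ if $\g{b}=\g{a}$; here $Q'$ is the compact group that defines $H'$. In the first case $v$ must be fixed by $Q'$. In the second case $v=0$, since otherwise the set is not closed. In both cases $\Ad(k)\g{w}=\g{w}'$ and $U_0\in\g{w}'+v$. It now follows from~\eqref{eq:orbits} that $\Exp(U_0+Z_0)\Exp(sB)$ permutes the $H'$-orbits. So $k$ itself maps $H$-orbits to $H'$-orbits. Intersecting them with $\{t=0\}$ gives $\Ad(k)\cO=\cO'$.
\end{proof}

For actions of type (i) we use the following observation. A totally geodesic orbit of positive dimension is the only totally geodesic orbit. Indeed, all orbits have the same ideal boundary, and this boundary determines such a submanifold. Likewise, a fixed point is the only totally geodesic orbit if its slice representation fixes no nonzero vector.

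\begin{proof}[Proof of Theorem~C]
First consider an admissible pair with $V=\HH^m$. Each of its blocks has size $\frac14\dim V_i$. It is therefore of kind (H) with $D\in SO(3)$, or of kind (S) with $d=t=1$. By Theorem~B, $\cO$ is congruent to the orbit partition of $L\,Sp(1)$ for a unique standard $L$, and every standard $L$ occurs. Since this partition is $Sp(1)$-invariant, the congruence can be taken in $Sp(m)$. The group $L$ is elementary precisely when there is no block of kind~(S).

Let $H$ be nontransitive and of type (i). Up to conjugation by $K$, the subspace $\g{f}\subset\g{p}=\HH^n$ is $\HH^k$ with $0\leq k<n$, or $\ImH\subset\HH^k$ with $k=1$, or $\C^k$ or $\R^k$ with $1\leq k\leq n$. Let $G_{\g{f}}$ be the connected group with Lie algebra $[\g{f},\g{f}]\oplus\g{f}$, and put $\nu=\g{p}\ominus\g{f}$. The orbits of $H$ are the sets $G_{\g{f}}\cdot\exp_o(Q\cdot\xi)$ with $\xi\in\nu$. So they are determined by $\g{f}$ and the $Q$-orbits on $\nu$, which form an admissible pair in $\HH^n$.

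The decomposition $\nu=\nu_1\oplus\HH^{n-k}$, where $\nu_1=\HH^k\ominus\g{f}$, is $Q$-invariant, and the orbits are products. After conjugating by $Sp(n-k)$, the orbits on $\HH^{n-k}$ are those of $L\,Sp(1)$ with $L$ standard. We go through the possibilities for $\g{f}$.

If $\g{f}=\HH^k$ or $\g{f}=\ImH$, then $\dim\nu_1\leq1$. The slice orbits are those of the group in (1) or (2), respectively.

Let $\g{f}=\C^k$. Then $\rho(Q)$ preserves $\{z:J_z\g{f}\subset\g{f}\}=\R i$. By Lemma~\ref{lemma:blocks} there is no block of kind (S), so $L$ is elementary. The orbits on $\nu_1=\C^kj$ are spheres. For $k\geq2$ this holds because $Q$ contains $SU(k)\subset G_{\g{f}}$. For $k=1$ it holds because $\nu_1$ lies in a line and has a totally real section. So the slice orbits are those of the group in (3).

Let $\g{f}=\R^k$. Then $\nu_1=(\ImH)^k$, and $P_z$ is the cross product with $z$ in each coordinate. A block in $\nu_1$ is a submodule for this action of $\g{so}(3)$, and hence a sum of copies of $\R^3$. On such a block $P_z$ is nonzero and singular for every $z\neq0$, so the block is of kind (S) with $d=2$. By compatibility, $\nu_1$ is a single block and $L$ is elementary. The isotropy algebra $\g{so}(3)\oplus\g{so}(k)$ of this block consists of $P(\ImH)$ and its full centralizer in $\g{so}(\nu_1)$. So the slice orbits are those of the group in (4).

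Conversely, the groups in (1)--(4) have $\theta$-invariant Lie algebras and the slice orbits just described. Their slice representations are polar and satisfy $P(\ImH)\subset\hat{\g{q}}$, so these groups are of type (i). An orbit equivalence between two of them matches their unique totally geodesic orbits, and may be assumed to fix $o$. Hence the item and the number $k$ agree, and the admissible pairs on $\HH^{n-k}$ are congruent. Thus the groups $L$ agree too.

Finally, let $H$ be nontransitive and of type (ii). Suppose that $\g{b}=\g{a}$ and $V\cong\HH^{n-k}$ is quaternionic. After conjugation by $K_0$, we have $H\cdot o=Sp(1,k)\cdot o$, and $\cO$ is given by a standard $L$. By Proposition~\ref{prop:congruence}(a), we may take for $Q$ the identity component of the centralizer of $\g{a}$ in the isotropy group of $Sp(1,k)\times L$ at $o$. Then $H$ lies in the image of $Sp(1,k)\times L$ in $G$, and has the same orbits by Lemma~\ref{lemma:same}. The other actions of type (ii) have no totally geodesic orbit, so they are not equivalent to any in (1)--(4). By Proposition~\ref{prop:congruence}(c), their classes are those listed in (5).
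\end{proof}

\begin{proof}[Proof of Theorem~D]
We use three known results.
\begin{enumerate}[{\rm (a)}]
\item The groups in (1) and (2) act polarly, and every nontrivial polar action with a fixed point is orbit equivalent to one in (1). See~\cite{PT99,DK11} and~\cite[Theorem~1.1]{Ko20}.
\item The totally geodesic singular orbits of cohomogeneity one actions on $\OO H^2$ are points, $\OO H^1$ and $\HH H^2$. The groups $Spin(1,8)$ and $Sp(1,2)$ act with cohomogeneity one. See~\cite{BB01}.
\item For a subspace $V\subset\R^8$ with $\dim V\geq2$, the connected stabilizer of $V$ in $Spin(7)$ is transitive on the unit sphere of $V$ if and only if $\dim V\neq5$. The group $Spin(7)$ is transitive on $k$-planes for $k\neq4$, and its orbit space on $4$-planes is a closed interval. See~\cite{BB01,BT07}.
\end{enumerate}

Let $H$ be of type (i), where $F=H\cdot o$ is neither a point nor $M$. Let $H'\supset H$ be the connected stabilizer of $F$. If $F$ is $\OO H^1$ or $\HH H^2$, then $H$ contains $Spin(1,8)$ or $Sp(1,2)$, so both $H$ and $H'$ have cohomogeneity one. Otherwise $H'$ has cohomogeneity at least two by~(b). The cohomogeneity of $H$ is at most two, because its sections are totally real. In either case $H$ and $H'$ have the same orbits by Lemma~\ref{lemma:same}.

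Suppose that $F\subset\OO H^1$ has dimension $k\in\{3,4\}$. The isotropy algebra of $H'$ is $\g{so}(k)\oplus\g{so}(8-k)$, and it acts on the normal space $\R^{8-k}\oplus\R^8$. Cohomogeneity two would force the stabilizer of a unit vector of $\R^{8-k}$ to be transitive on $S^7$. This stabilizer has Lie algebra $\g{so}(3)\oplus\g{so}(4)$, a sum of three-dimensional ideals, which contradicts Theorem~\ref{th:MS}. So the nontrivial, nontransitive actions of type (i) are those in (1) and (2).

These actions are distinguished by their unique totally geodesic orbits, except for the four in (1). The slice representations of those four have the orbits of the isotropy representations of $S^{16}$, $S^8\times S^8$, the Grassmannian of $2$-planes in $\R^{10}$, and the Grassmannian of $2$-planes in $\C^6$. Hence they are inequivalent as well.

In type (ii), totally real subspaces of $\g{g}_\alpha$ have dimension at most one. The condition on $Q$ therefore says that $\dim V\leq1$ or that $Q$ is transitive on the unit sphere of $V$. In particular $V$ determines $\cO$. The only subspaces invariant under all $J_Z$ are $0$ and $\g{g}_\alpha$. For $\g{b}=\g{a}$ they give the transitive action and the tubes around $\OO H^1$. By~(c) and Proposition~\ref{prop:congruence}, the remaining classes are exactly those in (3), and none of them has a totally geodesic orbit.
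\end{proof}

\begin{remark}
The action in Theorem~D(3) with $\g{b}=0$ and $\dim V=8$ is that of $K_0\Exp(\g{g}_{2\alpha})$. It has cohomogeneity two, and it preserves a totally geodesic $\OO H^1$ without being transitive on it. It does not appear in Theorem~1.1 of the arXiv version of~\cite{Ko20}. For this reason we have used only the parts of that theorem quoted in~(a) above.
\end{remark}

\end{document}
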